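\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\renewcommand{\H}{{\mathbb H}}
\newcommand{\6}{\partial}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CS}{\operatorname{CS}}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\bar}{\overline}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

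\begin{document}

\begin{center}
{\LARGE\bf Holomorphic vector bundles\\[2mm] on Oeljeklaus-Toma manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Ornea and Verbitsky asked whether all holomorphic vector bundles on an
Oeljeklaus-Toma (OT-) manifold are flat. We prove this for OT-manifolds
with any number of real and complex places, outside one explicit family
coming from extensions of cubic fields. In particular, it holds in every
odd dimension. The category of holomorphic bundles is identified with an
explicit category of representations of the fundamental group. The
exception is needed: we construct a non-flat bundle on an OT-fourfold.
The proof collapses the manifold onto a real torus and uses the
arithmetic of the Chern-Simons invariants of the fibres.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{OT-manifolds and their vector bundles}

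To a number field with $s>0$ real and $t>0$ complex places, Oeljeklaus and
Toma \cite{OT} attached compact non-K\"ahler manifolds of complex
dimension $s+t$. The case $s=t=1$ gives Inoue surfaces. Ornea and
Verbitsky \cite{OV} showed that for $t=1$ these manifolds have no
non-trivial subvarieties, and proposed to classify the bundles on all
OT-manifolds. They asked whether stable bundles of rank $>1$ exist in
dimension $>2$, and whether every holomorphic bundle has a flat connection
compatible with its holomorphic structure. Their model was a generic
complex torus of dimension $>2$, where all bundles are flat \cite{V1}.

Rank one is well understood. Line bundles on OT-manifolds are flat, by
Angella, Parton and Vuletescu \cite{APV}. Their cohomology was studied by
Otiman and Toma \cite{OtT} and by Kasuya \cite{Ka}. It is also known that
there are no divisors \cite{BO}, and that subvarieties of minimal positive
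dimension are flat affine \cite{OVV}. We know of no published
classification in higher rank.

We show that the answer to the flatness question is positive, with a
complete classification of the bundles, unless $s=t$ and the field is an
extension of a cubic field of a particular kind. We also show that without
this restriction the answer is negative, even in dimension $>2$.

Here is the idea of the proof. In \cite{V1,V2}, flatness (or flatness along
a foliation) is obtained by integrating $\tr F\wedge F$ against a suitable
closed semipositive form, where $F$ is the curvature of a
Hermitian-Einstein metric. On a general OT-manifold the integrals one needs
are not topological. They are Donaldson functionals along the directions of
the complex places, and they depend on the metric.

An OT-manifold is fibred in real tori $T$ over a real torus. We shrink the
fibres, and follow the energy of the bundle. A convexity property of the
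Donaldson functionals gives a first bound for it. Part of the energy is the
derivative, along the base, of the Chern-Simons invariant of the fibre.
This invariant lies in $H^3(T,\R)$, close to a lattice, so this part of the
energy has to concentrate on walls where the nearest lattice point jumps.
Galois theory forbids the jumps, except in the family mentioned above. It
follows that the energy grows very slowly under the collapse. This forces
the bundle to be invariant under $T$, and invariant bundles are flat.

The analytic tools come from the work of Donaldson \cite{D1,D2}, Simpson
\cite{Si} and Uhlenbeck and Yau \cite{UY}. The use of Chern-Simons
invariants in an adiabatic limit is familiar from \cite{DS}. The picture of
walls with integral jumps is analogous to Avila's quantization of the
acceleration of analytic cocycles \cite{Av}.

\subsection{Number theory and the statement of the results}

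Let $K$ be a number field with real embeddings $\sigma_1,\dots,\sigma_s$
and non-real embeddings $\tau_1,\bar\tau_1,\dots,\tau_t,\bar\tau_t$, where
$s,t>0$. Put $n=s+t$ and $d=s+2t$. Let $\calo$ be the ring of integers, and
$U$ a group of totally positive units which
$(\log\sigma_1,\dots,\log\sigma_s)$ maps isomorphically onto a lattice in
$\R^s$. The group $\Gamma=\calo\rtimes U$ acts on $\H^s\times\C^t$ by
affine maps, through the embeddings $\sigma_i,\tau_j$.

\begin{definition}
The compact complex manifold $X=(\H^s\times\C^t)/\Gamma$ is an {\bf
OT-manifold}. We call it {\bf exceptional} if $s=t$ and
$\tau_1,\dots,\tau_t$ all restrict to the same non-real embedding of some
cubic subfield of $K$.
\end{definition}

Inoue surfaces are exceptional. OT-manifolds of odd dimension never are.

\begin{definition}
A finite-dimensional complex representation of $\Gamma$ is {\bf
antiholomorphic} if, on some subgroup of finite index in $\calo$, it has
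the form $a\mapsto\exp\sum_j\bar\tau_j(a)N_j$ with commuting nilpotent
operators $N_1,\dots,N_t$.
\end{definition}

\begin{theorem}\label{main}
Let $X$ be a non-exceptional OT-manifold. Then every holomorphic vector
bundle on $X$ admits a flat holomorphic connection. More precisely, passing
from a representation to its flat bundle is an equivalence from the
category of antiholomorphic representations of $\Gamma$ to the category of
holomorphic vector bundles on $X$.
\end{theorem}

\noindent{\bf Proof:} See Subsection \ref{endproof}. \qed

\begin{corollary}\label{cor}
Let $E$ be a holomorphic bundle on a non-exceptional OT-manifold.
\begin{description}
\item[(i)] On a finite unramified cover, $E$ is an iterated extension of
flat line bundles.
\item[(ii)] The saturated coherent subsheaves of $E$ are exactly the
subbundles given by subrepresentations. Thus stability of $E$, for any
Gauduchon metric, is tested on subrepresentations.
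\item[(iii)] The bundles with no non-zero subsheaves of smaller rank
correspond to the irreducible representations of $\Gamma$. They are stable,
and their ranks are unbounded.
\end{description}
\end{corollary}

\begin{theorem}\label{counter}
There is an OT-manifold of dimension $4$, with $K=\Q(\sqrt[6]2)$, carrying
a holomorphic bundle of rank $2$ which has no flat holomorphic connection.
\end{theorem}

\noindent{\bf Proof:} See Section \ref{sec-exc}. \qed

\medskip

We do not classify the bundles on exceptional manifolds, and we do not
treat sheaves which are not locally free, apart from Corollary \ref{cor}.

\section{The energy of a bundle on an OT-manifold}

Fix a holomorphic bundle $E$ on $X$ and a Hermitian metric $h_0$ on it. The
constants $C$, and those implicit in $\lesssim$ and $\asymp$, may depend on
these data and on the matrix $q$ below. They never depend on the weights
$\lambda$.

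\subsection{Collapsing metrics}

Let $z_i=x_i+\sqrt{-1}y_i$ and $w_j$ be the coordinates on $\H^s$ and
$\C^t$, and put $W_j=\6/\6w_j$. We have
\[
X=(T\times Y)/U,\qquad T=(\R^s\times\C^t)/\calo,\qquad Y=\R_{>0}^s .
\]
We write $T_y=T\times\{y\}$, and $\av\phi$ for the average of a function or
form $\phi$ over $T$. Let $\mu$ be the probability measure on $X$
proportional to $dx\,dw\,d\bar w\prod dy_i/y_i$, and $\|\cdot\|$ the norm
of $L^2(\mu)$.

A function $\phi$ on $Y$ has {\bf weight} $c\in\R^s$ if $y^{-c}\phi$ is
$U$-invariant, where $y^c=\prod y_i^{c_i}$. Define $c_j=(c_{ij})_i\in\R^s$
by
\[
|\tau_j(u)|^2=\prod_i\sigma_i(u)^{-c_{ij}},\qquad u\in U .
\]
Elements of $U$ have norm $1$, so
\begin{equation}\label{sumc}
c_1+\dots+c_t=(1,\dots,1).
\end{equation}
The standard basis of $\R^s$ is denoted by $\epsilon_1,\dots,\epsilon_s$.

Fix a positive definite real symmetric $s\times s$ matrix $q$. For
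$\lambda\in\R_{>0}^t$, let $\omega_\lambda$ be the Hermitian metric on $X$
with the following unitary frame on the universal cover. The vectors
$e_1,\dots,e_s$ are constant real combinations of the $y_i\6_{z_i}$, with
$\sum e_a\otimes\bar e_a=\sum q_{il}y_iy_l\,\6_{z_i}\otimes\6_{\bar z_l}$,
and
\[
e_{j'}=(\lambda_jy^{-c_j})^{1/2}W_j,\qquad j'=s+j .
\]
The universal cover is homogeneous, and up to holomorphic isometry it does
not depend on $\lambda$. Put $\Delta\phi=\sum_a\6\bar\6\phi(e_a,\bar e_a)$.
For a function $\phi$ on $X$, each term of this sum has zero
$\mu$-integral, as one sees in the coordinates $\log y_i$. In particular,
$\omega_\lambda$ is Gauduchon.

A flat metric on $T$ is {\bf diagonal} if it is a positive combination of
the $dx_i^2$ and $|dw_j|^2$. Fix a basis $a_1,\dots,a_d$ of $\calo$.

\begin{claim}\label{dirichlet}
Let $g$ be a diagonal metric of volume $\delta^d$. There is a unit $u_*$
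such that the basis $u_*a_1,\dots,u_*a_d$ identifies $(T,\delta^{-2}g)$ with
the standard torus $\R^d/\Z^d$ in a uniformly bi-Lipschitz way.
\end{claim}

\begin{proof}
The metric $\delta^{-2}g$ is obtained from a fixed one by multiplication by
an element of norm $1$ in $K\otimes\R$. By Dirichlet's unit theorem, such
elements form a compact set modulo units.
\end{proof}

So the fibres of $(X,\omega_\lambda)$ have bounded shape, however different
the $\lambda_j$ are. Their size is comparable to
\[
\delta=\Lambda^{-1/d},\qquad\text{where }\Lambda=\lambda_1\cdots\lambda_t .
\]

\subsection{Donaldson functionals}

Let $h=h_0e^S$ be a Hermitian metric on $E$, and $F=F_h$ its Chern
curvature. Put
\[
F_{a\bar b}=F(e_a,\bar e_b),\qquad \K=\sum_{a\le n}F_{a\bar a},\qquad
\K_H=\sum_{a\le s}F_{a\bar a},\qquad \Omega_h=-\tfrac12\tr F\wedge F .
\]
The closed $(2,2)$-form $\Omega_h$ has periods in $2\pi^2\Z$, and
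\begin{equation}\label{omegaab}
\Omega_{ab}:=\Omega_h(e_a,\bar e_a,e_b,\bar e_b)
=|F_{a\bar b}|^2-\tr(F_{a\bar a}F_{b\bar b}).
\end{equation}
The same formula holds for any two $(1,0)$-vectors.

We recall some standard identities \cite{D1,Si}. Let $F_\theta$ be the
curvature of $h_0e^{\theta S}$. Then $dF_\theta/d\theta=\bar\6\6_\theta S$,
whence
\begin{equation}\label{BC}
\Omega_h-\Omega_{h_0}=\6\bar\6B,\qquad B=\int_0^1\tr(SF_\theta)\,d\theta .
\end{equation}
Consider the $(1,1)$-forms
\[
G_\theta=\tr\big(S(F_\theta-F_0)\big)+\tfrac\theta2\,\6\bar\6|S|^2,
\qquad G=G_1,\qquad G_H=\sum_{a\le s}G(e_a,\bar e_a).
\]
For a $(1,0)$-vector $\xi$, the derivative of $G_\theta(\xi,\bar\xi)$ in
$\theta$ is $|\nabla^\theta_\xi S|^2_\theta\ge|\xi(|S|)|^2$. Therefore
\begin{equation}\label{G}
0\le G_\theta\le G,\qquad G(\xi,\bar\xi)\ge\big|\xi(|S|)\big|^2,\qquad
B\equiv\tr(SF_0)+\int_0^1G_\theta\,d\theta \pmod{\operatorname{im}\6\bar\6}.
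\end{equation}
In particular, $\Delta|S|\ge-|\K_{h_0}|$ weakly when $\K_h=0$. This holds
for any Hermitian metric on the underlying manifold.

\begin{definition}
The {\bf $j$-th Donaldson functional} of $h$ is the function
$M_j(h)=\av{B(W_j,\bar W_j)}$ on $Y$.
\end{definition}

Its value at $y$ depends only on $h|_{T_y}$. Derivatives along $W_j$ and
$\bar W_j$ have zero average. So, as for the usual Donaldson functional,
the differential of $M_j$ is
$\av{\tr(h^{-1}\dot h\,F_h(W_j,\bar W_j))}$, and $M_j$ is convex along
geodesics:
\begin{equation}\label{convex}
M_j(k)-M_j(h)\ge\av{\tr\big(\log(h^{-1}k)\,F_h(W_j,\bar W_j)\big)} .
\end{equation}
Taking $h_0$ for each of the two metrics in turn, we get
\begin{equation}\label{twosided}
-Cy^{c_j}\av{|S|}\le M_j(h)\le\av{\tr\big(SF_h(W_j,\bar W_j)\big)} .
\end{equation}
For $v\in\R^s$, put $Z_v=\sum v_i\6_{z_i}$ and
$A_j(h)(v)=\av{\Omega_h(Z_v,\bar Z_v,W_j,\bar W_j)}$. By \eqref{BC},
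\begin{equation}\label{hess}
A_j(h)(v)-A_j(h_0)(v)=\tfrac14\6_v^2M_j(h).
\end{equation}
The numbers $m_{jk}=\av{\Omega_h(W_j,\bar W_j,W_k,\bar W_k)}$ depend only on
the cohomology class of $\Omega_h|_T$. As functions of $y$ they are constant
and have weight $c_j+c_k$. So $m_{jk}=0$ unless $c_j=-c_k$.

\begin{claim}\label{potential}
There is a function $\Phi_j$ on $Y$ with
$A_j(h_0)(v)=\frac14\6_v^2\Phi_j$, such that $\6_i\Phi_j$ has weight
$c_j-\epsilon_i$ whenever $c_j\ne\epsilon_i$. If
$c_j\notin\{0,\epsilon_1,\dots,\epsilon_s\}$, we can take $\Phi_j$ of weight
$c_j$.
\end{claim}

\begin{proof}
The $dw_j\wedge d\bar w_j$-component of $\av{\Omega_{h_0}}$ is closed, so
$A_j(h_0)$ is a Hessian. The failure of $\6_i\Phi_j$ to have weight
$c_j-\epsilon_i$ is a $1$-cocycle of $U$ with values in a character. If the
character is non-trivial, the cocycle is a coboundary, and we correct
$\Phi_j$ by a multiple of $y_i$. The same argument then applies to $\Phi_j$
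itself.
\end{proof}

For a metric $h$ defined on $X$, put $R=\|S\|$ and
\begin{gather*}
e=\sum_{a,b}|F_{a\bar b}|^2,\qquad e_j=\sum_b|F_{j'\bar b}|^2,\qquad
\E=\int e\,d\mu,\qquad \E_j=\int e_j\,d\mu,\qquad \E_C=\sum_j\E_j,\\
\bar M_j=\int y^{-c_j}M_j\,d\mu,\qquad
P_j=\int\sum_{a\le s}\Omega_{aj'}\,d\mu .
\end{gather*}
We call $\E$ the {\bf energy} of $h$. Let $H_j$ be the matrix
$(c_{ij}c_{lj}-\delta_{il}c_{ij})_{i,l}$, which is the Hessian of $y^{c_j}$
at $(1,\dots,1)$. The function $M_j$ has weight $c_j$. So \eqref{omegaab}
and \eqref{hess} give
\begin{gather}
\E_j=P_j+\sum_k\lambda_j\lambda_km_{jk}+\int\tr(F_{j'\bar{j'}}\K)\,d\mu,
\label{Ej}\\
P_j=\lambda_j\big(p_j+\tfrac14\tr(qH_j)\bar M_j\big),\label{Pj}
\end{gather}
where $p_j$ is independent of $h$ and $\lambda$. If
$c_j\notin\{0,\epsilon_1,\dots,\epsilon_s\}$ and $\tr(qH_j)=0$, then $p_j=0$
by Claim \ref{potential}. Finally, put
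\[
b_j(R)=\sup\{-\bar M_j(h)\ :\ \|S\|\le R\}.
\]
By \eqref{twosided}, $0\le b_j(R)\lesssim R$.

\subsection{The perturbed Hermitian-Einstein equation}

For $0<\kappa\le1$, the equation
\begin{equation}\label{UY}
\K_h+\kappa\log(h_0^{-1}h)=0
\end{equation}
on $(X,\omega_\lambda)$ has a unique smooth solution. No stability is needed
for this; see \cite{UY}, and \cite{LT,ZZZ} for Gauduchon metrics.

\begin{lemma}\label{apriori}
The solution of \eqref{UY} depends smoothly on $\lambda$, and satisfies the
following estimates, where $C$ is independent of $\kappa$.
\begin{description}
\item[(i)] $\lambda_j\bar M_j\le R\,\E_j^{1/2}$ and
$\E\le C(1+R^2+\E_C)$.
\item[(ii)] $\E_j\le C\big(|P_j|+\sum_k\lambda_j\lambda_k|m_{jk}|+\kappa^2R^2\big)$.
\item[(iii)] $R^2+\E\le C_\kappa\big(1+\sum_j\lambda_j(1+b_j(R))
+\sum_{j,k}\lambda_j\lambda_k|m_{jk}|\big)$.
\item[(iv)] Multiply the weights $\lambda_j$ with $j$ in a set $J$ by
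$e^\ell$, and put $\zeta=h^{-1}dh/d\ell$. Then $|dR/d\ell|\le\|\zeta\|$ and
$\kappa\|\zeta\|^2\le-\sum_{j\in J}\lambda_j\,d\bar M_j/d\ell$. If
$c_j\ne0$ for all $j\in J$, then also
$\kappa\|\zeta\|^2\le C\sum_{j\in J}\E_j$.
\end{description}
\end{lemma}

\begin{proof}
The first inequality in (i) follows from \eqref{twosided}. By
\eqref{omegaab},
\[
\sum_{a,b\le s}|F_{a\bar b}|^2=|\K_H|^2+\sum_{a,b\le s}\Omega_{ab}.
\]
Using \eqref{BC} and \eqref{G} and integrating by parts, we bound the
integral of the last sum by $C(1+R+\int G_H\,d\mu)$. Now
\[
\int G_H\,d\mu=\int\tr\big(S(\K_H(h)-\K_H(h_0))\big)\,d\mu,\qquad
\|\K_H\|\lesssim R+\E_C^{1/2}.
\]
This proves (i). Part (ii) follows from \eqref{Ej}.

Multiply \eqref{UY} by $S$ and integrate. Since $G_H\ge0$, we get from
\eqref{twosided} that $\kappa R^2+\sum\lambda_j\bar M_j\le CR$. Hence
\[
\kappa R^2+\sum\lambda_j|\bar M_j|\le CR+2\sum\lambda_jb_j(R).
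\]
Together with \eqref{Pj}, (i) and (ii), this gives (iii).

The linearization of \eqref{UY} is
$\zeta\mapsto\sum_a\bar\6\6_h\zeta(e_a,\bar e_a)
+\kappa\psi(\operatorname{ad}S)\zeta$, with $\psi(x)=x/(1-e^{-x})$. As
$\psi(x)+\psi(-x)\ge2$, its pairing with a self-adjoint $\zeta$ is at least
$\|\6_h\zeta\|^2+\kappa\|\zeta\|^2$. So it is invertible, the solution is
smooth in $\lambda$, and in the situation of (iv)
\begin{equation}\label{lin}
\|\6_h\zeta\|^2+\kappa\|\zeta\|^2\le
-\sum_{j\in J}\int\tr(\zeta F_{j'\bar{j'}})\,d\mu
=-\sum_{j\in J}\lambda_j\frac{d\bar M_j}{d\ell}.
\end{equation}
Also $d|S|^2/d\ell=2\tr(S\zeta)$, which bounds $dR/d\ell$.

Suppose $c_{ij}\ne0$. The function $\phi=\av{\tr\zeta F(W_j,\bar W_j)}$ has
weight $c_j$. The Bianchi identity and integration by parts along $W_j$ give
\[
\6_{z_i}\phi=\av{\tr\big(\nabla_{z_i}\zeta\;F(W_j,\bar W_j)\big)}
-\av{\tr\big(\nabla_{W_j}\zeta\;F(\6_{z_i},\bar W_j)\big)} .
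\]
Multiply by $\lambda_jy_iy^{-c_j}$ and integrate. The left side becomes a
fixed non-zero multiple of $\int\tr(\zeta F_{j'\bar{j'}})\,d\mu$, and the
right side is $O(\|\6_h\zeta\|\,\E_j^{1/2})$. Inserting this in \eqref{lin}
gives the last assertion.
\end{proof}

\section{A lower bound for the Donaldson functionals}

For $c\in\R^s$, put $\beta(c)=\max(0,1-\sum c_i)$ if all $c_i\ge0$, and
$\beta(c)=0$ otherwise. Write $\beta_j=\beta(c_j)$.

\begin{proposition}\label{lower}
Let $y$ range over a compact subset of $Y$. Let $k=h_0e^S$ be a metric on
$E|_{T_y}$, and $R_k=\av{|S|}$. If $c_j$ is not one of the $\epsilon_i$, then
\begin{equation}\label{lowerb}
M_j(k)\ge-C(1+R_k)^{\beta_j}.
\end{equation}
If $c_j=\epsilon_i$, then $M_j(k)\ge-C\log(2+R_k)$, and \eqref{lowerb} holds
provided that $\6_i\Phi_j$ is $U$-invariant. The corresponding upper bounds
hold for $b_j(R)$.
\end{proposition}

\begin{proof}
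The last statement follows from the others by Jensen's inequality. Take a
segment $y(\theta)=y(0)+\theta v$ in $Y$ with $y(1)=y$, and let
$0<\alpha<1$. Let $\gamma(\theta)\le\min(\alpha,\theta,1-\theta)$ be the
Green function of $-d^2/d\theta^2$ on $[0,1]$ with pole $\alpha$. Put
\[
I_1=4\int_0^1\gamma\,\av{|F_{h_0}(Z_v,\bar Z_v)|}\,d\theta,\qquad
I_2=4\int_0^1\gamma\,A_j(h_0)(v)\,d\theta ,
\]
the integrands being taken at $y(\theta)$. We claim that
\begin{equation}\label{interp}
\alpha M_j(k)\ge-Cy(\alpha)^{c_j}(\alpha R_k+I_1)-I_2 ,
\end{equation}
with $C$ as in \eqref{twosided}.

Choose a smooth convex domain $D\Subset Y$ having the segment as a chord.
Choose a smooth metric on $E$ over $T\times\6D$, equal to $h_0$ over $y(0)$
and to $k$ over $y(1)$. For $\eta>0$, give $T\times\bar D$ the flat K\"ahler
metric whose inverse is
\[
Z_v\otimes\bar Z_v+\eta\Big(\sum\6_{z_i}\otimes\6_{\bar z_i}
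+\sum W_l\otimes\bar W_l\Big).
\]
By Donaldson's theorem \cite{D2}, on a compact K\"ahler manifold with
non-empty boundary the equation $\K_h=0$ has a solution with any prescribed
boundary values. Let $h=h_0e^{S_\eta}$ be the solution with our boundary
values. As $\K_h=0$, formula \eqref{omegaab} shows that the trace of
$\Omega_h(\cdot,\cdot,W_j,\bar W_j)$ is non-negative. So \eqref{hess} and
\eqref{G} give, for $L_\eta=\frac14(\6_v^2+\eta\sum\6_i^2)$,
\[
L_\eta M_j(h)\ge-A_j(h_0)(v)-O(\eta),\qquad
L_\eta\av{|S_\eta|}\ge-\av{|F_{h_0}(Z_v,\bar Z_v)|}-O(\eta).
\]
As $\eta\to0$, the harmonic measure and the Green measure of $L_\eta$ at
$y(\alpha)$ converge weakly to those of the segment. Hence, at the point
$y(\alpha)$,
\[
M_j(h)\le\alpha M_j(k)+I_2+o(1),\qquad
\av{|S_\eta|}\le\alpha R_k+I_1+o(1).
\]
Combining this with \eqref{twosided} at $y(\alpha)$ proves \eqref{interp}.

By $U$-invariance of $h_0$,
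\[
|F_{h_0}(Z_v,\bar Z_v)|\lesssim\sum v_i^2/y_i^2,\qquad
|A_j(h_0)(v)|\lesssim y^{c_j}\sum v_i^2/y_i^2 .
\]
Suppose first that $c_{ij}<0$ for some $i$. Take $y(0)=y+N\epsilon_i$ and
$\alpha=1/2$, and let $N\to\infty$. Then
$y(\alpha)^{c_j}\asymp N^{c_{ij}}$, $I_1\lesssim\log N$ and
$|I_2|\lesssim1$. So $M_j(k)\ge-C$.

Now let all $c_{ij}\ge0$, and put $a=\sum_ic_{ij}$. Take
$\alpha=1/(2+R_k)$ and $y(0)=\alpha y$. Then
\[
y(\alpha)^{c_j}\asymp\alpha^a,\qquad I_1\lesssim1,\qquad
|I_2|\lesssim\alpha\int_0^1(\alpha+\theta)^{a-2}d\theta .
\]
For $a\ne1$ this gives \eqref{lowerb}, and for $a=1$ it gives the
logarithmic bound. Finally, suppose that $a=1$ and that every
$\6_i\Phi_j$ has weight $c_j-\epsilon_i$. Then $d\Phi_j$ is bounded on the
ray through $y$, and
\[
I_2=\alpha\Phi_j(y(1))+(1-\alpha)\Phi_j(y(0))-\Phi_j(y(\alpha))=O(\alpha).
\]
So the logarithm can be omitted. By Claim \ref{potential}, this covers the
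remaining cases.
\end{proof}

\section{Chern-Simons invariants of the fibres}

\subsection{An inequality on flat tori}

Let $\LL=H^3(T,2\pi^2\Z)$. We identify $H^3(T,\R)$ with the constant
$3$-forms, so that a flat metric on $T$ gives a norm on it.

Consider a unitary connection on a bundle over $T$ for which
$\Omega=-\frac12\tr F\wedge F$ is exact. Write $\Omega=d\vartheta$ with
$\av\vartheta=0$. Let $\operatorname{cs}(Z)\in\R/2\pi^2\Z$ be the
Cheeger-Simons invariant of a $3$-cycle $Z$ associated with $\Omega$
\cite{CS}. It is the usual Chern-Simons integral when the bundle is trivial
near $Z$. The difference $\operatorname{cs}(Z)-\int_Z\vartheta$ vanishes on
boundaries and is independent of $\vartheta$. It defines a class
\[
\CS\in H^3(T,\R)/\LL .
\]

The exponent in the next lemma will be essential. For the behaviour of
connections of small curvature on tori, compare \cite[Appendix A]{Fe}.

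\begin{lemma}\label{torus}
For every diagonal metric $g$ on $T$,
\[
\operatorname{dist}_g(\CS,\LL)\le C\av{|F|_g^2}^{3/4},
\]
where $C$ depends only on $K$ and the rank of the bundle.
\end{lemma}

\begin{proof}
The inequality is invariant under scaling of $g$. By Claim \ref{dirichlet},
it suffices to prove it on the standard torus $\R^d/\Z^d$. We may assume
that $f=\|F\|_{L^2}$ is small.

First consider the torus of dimension $3$. If the inequality fails, it
fails along a sequence of connections with $f\to0$. Their first Chern
classes eventually vanish, so the bundles are trivial. We use Uhlenbeck's
weak compactness theorem and the relative Coulomb gauge theorem \cite{We}.
After gauge transformations, the connections have the form $\nabla_0+b+a$.
Here $\nabla_0$ is flat, $b$ is harmonic, $a$ is orthogonal to the harmonic
forms, $d_0^*a=0$, and $|b|+\|a\|_{L^4}\to0$. The connection $\nabla_0$ is a
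sum of flat connections of rank one, so its invariant is zero. Harmonic
forms on a flat torus are parallel, so $b=\sum b_idx_i$ and $b\wedge b$ are
parallel. Split
\[
F=d_0a+b\wedge b+[b,a]+a\wedge a
\]
into its harmonic part and the orthogonal complement. This gives first
$\|a\|_{W^{1,2}}\lesssim f$, and then $|[b_i,b_l]|\lesssim f$. The terms
linear in $a$ drop out of the Chern-Simons integral, which is therefore a
fixed multiple of $\tr b_1[b_2,b_3]$, up to $O(f^2)$.

Divide the spectrum of the skew-Hermitian matrix $b_1$ into clusters, at the
gaps longer than $\sqrt f$. Replace each cluster by one of its points, and
call the resulting matrix $b_1'$. Then $|b_1-b_1'|\lesssim\sqrt f$ and
$|[b_1',b_2]|\lesssim f$. The commutator $[b_1',b_2]$ has entries only
between different clusters, and there the entries of $b_3$ are
$O(\sqrt f)$. So
\[
\tr b_1[b_2,b_3]=\tr(b_1-b_1')[b_2,b_3]+\tr[b_1',b_2]b_3=O(f^{3/2}),
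\]
a contradiction.

In general, let $Z$ be a coordinate $3$-torus. The function
$\phi(x)=\CS(Z)+\int_{x+Z}\vartheta$ is a real lift of
$\operatorname{cs}(x+Z)$, and its mean is $\CS(Z)$. Its differential is the
integral of $\Omega$ over $x+Z$, up to sign. By the Poincar\'e inequality,
$\|\phi-\av\phi\|_{L^1}\lesssim f^2$. So there is an $x$ with
$|\phi(x)-\av\phi|\lesssim f^2$ and $\|F\|_{L^2(x+Z)}\lesssim f$. Apply the
three-dimensional case to $x+Z$.
\end{proof}

\subsection{The absence of walls}

In this subsection we assume that $\Omega_{h_0}|_T$ is exact. A metric $h$
on $E$ over $T\times D$, with $D\subset Y$ convex, then gives a map
$y\mapsto\CS(y)$. We lift it to $H^3(T,\R)$ and expand it in monomials in
$dx_i,dw_j,d\bar w_j$. Let $\CS_{ij\bar k}$ be the coefficient of
$dx_i\wedge dw_j\wedge d\bar w_k$.

\begin{claim}\label{derivative}
\begin{description}
\item[(i)] The coefficients of the monomials with at most one factor $dx$
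are constant, except possibly the $\CS_{ij\bar k}$.
\item[(ii)] The derivative $\6_l\CS_{ij\bar k}$ is symmetric in $i$ and $l$,
and $\sum v_iv_l\6_l\CS_{ij\bar j}$ is a fixed non-zero multiple of
$A_j(h)(v)$.
\item[(iii)] The monomials which occur in a non-zero element of $\LL$ have,
on average, $3s/d$ factors $dx$. This number is $<1$ if $s<t$, and is $1$ if
$s=t$.
\end{description}
\end{claim}

\begin{proof}
Up to sign, $\6_l\CS$ is the restriction to $T$ of the contraction of
$\av{\Omega_h}$ with $\6/\6y_l$. The form $\av{\Omega_h}$ has type $(2,2)$
and restricts to zero on $T$. Sort its terms by their factors $dw$ and
$d\bar w$. In a term containing two $dw$ or two $d\bar w$, the remaining
factor involves only the $dz$ or only the $d\bar z$. It is determined by its
restriction to $T$, and so vanishes. The coefficient of
$dw_j\wedge d\bar w_k$ is a form $\sum a_{il}dz_i\wedge d\bar z_l$ which
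vanishes on $T$. Hence $(a_{il})$ is symmetric, and the form equals
$-2\sqrt{-1}\sum a_{il}dx_i\wedge dy_l$. This proves (i) and (ii).

The forms $dx_i,dw_j,d\bar w_j$ are the $d$ embeddings of $K$. The set of
monomials occurring in a rational class is Galois invariant, and the Galois
group is transitive on the embeddings. So every embedding appears in the
same number of these monomials, which gives (iii).
\end{proof}

\begin{corollary}\label{nolog}
If $s<t$, then \eqref{lowerb} holds for all $j$.
\end{corollary}

\begin{proof}
Consider $\CS$ for the metric $h_0$. For $u\in U$, the difference
$u^*\CS(uy)-\CS(y)$ is an element of $\LL$ independent of $y$. The
projection onto $U$-invariant classes is defined over $\Q$. So the invariant
part of this element is a rational multiple of a lattice vector. By Claim
\ref{derivative}(i) it contains no monomial free of $dx$, and by (iii) it is
zero. If $c_j=\epsilon_i$, the monomial $dx_i\wedge dw_j\wedge d\bar w_j$ is
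invariant. Then $\CS_{ij\bar j}$ is $U$-invariant, and so is $\6_i\Phi_j$ by
(ii).
\end{proof}

Let $\omega'_\lambda$ be the flat K\"ahler metric with unitary frame
$\6_{z_i}$, $\lambda_j^{1/2}W_j$. Over a compact subset of $Y$ it is
uniformly equivalent to $\omega_\lambda$.

\begin{proposition}\label{nowalls}
Let $D\Subset Y$ be a smooth convex domain. Consider a sequence of weights
$\lambda$, numbers $\rho\to\infty$, and metrics $h$ over $T\times D$ with
$\int_D\av e\,dy\lesssim\rho^2$. Put $V=\rho^n/\Lambda$. Suppose that one of
the following holds:
\begin{description}
\item[(a)] $V\to0$;
\item[(b)] $V$ is bounded, $s=t$, and $X$ is not exceptional;
\item[(c)] $V$ is bounded, $s<t$, and $\K_h=0$ with respect to
$\omega'_\lambda$.
\end{description}
Then $\rho^{-2}\lambda_jA_j(h)\to0$ as distributions on $D$, for every $j$.
\end{proposition}

\begin{proof}
We pass to subsequences freely. Consider the diagonal metrics
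\[
g=\sum dx_i^2+\sum\lambda_j^{-1}|dw_j|^2,\qquad
g'=\rho^2\sum dx_i^2+\rho\sum\lambda_j^{-1}|dw_j|^2 .
\]
The volume of $g'$ is a fixed multiple of $V$. A monomial of degree $3$ with
$p$ factors $dx$ satisfies $|\cdot|_{g'}=\rho^{-(3+p)/2}|\cdot|_g$.

Let $f_\rho$ be the function $\CS$, written in the $g'$-normalized coframe.
Its $(ij\bar j)$-coefficient is $\rho^{-2}\lambda_j\CS_{ij\bar j}$. In this
coframe the lattices $\LL$ converge to a discrete group $\LL_\infty$, by
Claim \ref{dirichlet}. If $V\to0$, then $\LL_\infty=0$. If $V$ has a
positive limit, $\LL_\infty$ is obtained from $\LL$ by multiplying each
$dx_i$ and each $dw_j$ by a non-zero constant. So Claim
\ref{derivative}(iii) applies to $\LL_\infty$.

We have $|\6_l\CS|_g\lesssim\av e$. Hence the coefficients of $f_\rho$ with
$p=1$ have bounded total variation, and those with $p\ge2$ have total
variation $O(\rho^{-1/2})$. Those with $p=0$ are constant. By Lemma
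\ref{torus} for the metric $g$, the value $f_\rho(y)$ differs from a lattice
point by a vector whose coefficients are
\[
O\big((\av e/\rho^2)^{3/4}\big)\ \text{ for }p=0,\qquad
O\big(\rho^{-1/2}(\av e/\rho^2)^{3/4}\big)\ \text{ for }p\ge1 .
\]
For a suitable choice of the lifts, the $f_\rho$ are therefore bounded in
$BV(D)$, and converge in $L^1$ and almost everywhere to a function $f$. (See
\cite{AFP} for the facts on $BV$ used here.) All coefficients of $f$ are
constant, except possibly the $f_{ij\bar k}$. By Fatou's lemma,
$\liminf\av e/\rho^2$ is finite almost everywhere. So for almost every $y$,
\begin{equation}\label{quant}
f(y)\in\LL_\infty+\{\text{forms with no factor }dx\}.
\end{equation}
By Claim \ref{derivative}(ii), it is enough to show that $f$ is constant. In
case (a) this is now clear.

{\em Case (c).} By \eqref{quant}, $f$ takes countably many values outside a
null set. So its derivative is a singular measure. Since $\K_h=0$ and all
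$m_{jk}=0$, we have $\av{e_j}=\lambda_j\sum_iA_j(h)(\epsilon_i)$, computing
with $\omega'_\lambda$. Thus the non-negative functions $\av{e_j}/\rho^2$
converge weakly to a singular measure. It follows that they tend to zero in
measure. Now
\[
\av{\big|F|_T\big|^2_{g'}}\lesssim\rho^{-2}\sum_j\av{e_j}+\rho^{-4}\av e .
\]
So Lemma \ref{torus}, this time for $g'$, shows that $f(y)\in\LL_\infty$
almost everywhere. In the difference of two such values, every monomial has
a factor $dx$. As $s<t$, the difference is zero.

{\em Case (b).} Take two points where \eqref{quant} holds. The difference of
the corresponding lattice vectors has no monomial with $p\ge2$. As $s=t$,
all its monomials have $p=1$, so it equals the difference of the values of
$f$. Thus $f$ takes its values in a coset of the discrete group
$\LL_\infty$.

If $f$ is not constant, its derivative has a non-zero jump part. Its density
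is $\gamma\otimes\nu$, where $\gamma\in\LL_\infty\setminus0$ is the jump and
$\nu\in\R^s$ is the normal. By Claim \ref{derivative}(ii),
$\gamma_{ij\bar k}\nu_l$ is symmetric in $i$ and $l$. Returning to $\LL$, we
obtain a non-zero rational class proportional to
\[
\xi\wedge\chi,\qquad \xi=\sum\xi_idx_i,\qquad
\chi=\sum\chi_{jk}\,dw_j\wedge d\bar w_k .
\]
Let $N\subset H^1(T,\Q)$ consist of the classes whose product with
$\xi\wedge\chi$ is zero. Then $\xi\in N\otimes\C$. The trace form identifies
$H^1(T,\Q)$ with $K$, and the coefficients of an element are its conjugates.
So $\xi$ is not proportional to a rational class, and $\dim N\ge2$. Hence
$\xi\wedge\chi$ is decomposable and $\dim N=3$. The matrix $(\chi_{jk})$
then has rank one, and $N\otimes\C$ is spanned by $\xi$, a combination of
the $dw_j$, and a combination of the $d\bar w_j$.

Let $a_0,a_1,a_2\in K$ be a basis of $N$. By what we have just shown, the
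vectors $(\tau_j(a_0),\tau_j(a_1),\tau_j(a_2))$ are all proportional to each
other, and are not proportional to their complex conjugates. So all $\tau_j$
restrict to one non-real embedding of $K'=\Q(a_1/a_0,a_2/a_0)$. This
embedding has exactly $t$ extensions to $K$, and $[K:\Q]=3t$. Therefore $K'$
is cubic and $X$ is exceptional, a contradiction.
\end{proof}

\section{Metrics of slowly growing energy}

\begin{theorem}\label{slow}
Suppose that $X$ is not exceptional. For a suitable $q$, there is a sequence
of weights $\lambda$ and of metrics on $E$ with $\Lambda\to\infty$ and
$\E=o(\Lambda^{1/d})$.
\end{theorem}

The proof takes up this section. For $c\in\R^s$, let $\nu(c)$ be the number
of $j$ with $c_j=c$, minus the number of $j$ with $c_j=-c$. Call $c$ {\bf
wide} if it has at least two positive entries, and its positive entries have
sum $>1$.

\subsection{The case of a wide vector}\label{wide}

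Suppose that $\nu(c)>0$ for some wide $c$, and let $J=\{j: c_j=c\}$. The
quadratic form $H_j(v)=(c\cdot v)^2-\sum c_iv_i^2$, $j\in J$, is indefinite.
Indeed, it is positive on the indicator vector of the positive entries of
$c$, and negative on non-zero vectors supported there with $c\cdot v=0$.
Choose $q>0$ with $\tr(qH_j)=0$. By \eqref{Pj}, $P_j=0$ for $j\in J$ and all
$h$.

Let $L$ be large. For $0\le\ell\le\log L$, put $\lambda_j=e^\ell$ if
$c_j=c$, $\lambda_j=1/L$ if $c_j=-c$, and $\lambda_j=1$ otherwise. Then
$\lambda_j\lambda_k\le1$ whenever $m_{jk}\ne0$. Solve \eqref{UY} and apply
Lemma \ref{apriori}. At $\ell=0$ we have $R\le C_\kappa$. For $j\in J$ we
have $\E_j\lesssim1+\kappa^2R^2$, and hence
\[
dR/d\ell\le C(\kappa^{-1/2}+\kappa^{1/2}R).
\]
So $R\le C_\kappa L^{C\sqrt\kappa}$ at $\ell=\log L$.

For $k\notin J$ we have $\lambda_k\le1$, so
$\lambda_k|\bar M_k|\lesssim R+R\,\E_k^{1/2}$ and therefore
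$\E_k\lesssim1+R^2$. Thus $\E\le C_\kappa L^{2C\sqrt\kappa}$, while
$\Lambda=L^{\nu(c)}\ge L$. Taking $\kappa$ small proves Theorem \ref{slow}
in this case.

\subsection{The second Chern class on the fibres}

From now on, no vector with $\nu(c)>0$ is wide, and $q$ is the identity
matrix. A vector which is not wide satisfies
$\sum_i\min(1,c_i^+)\le1-\beta(c)$, where $c_i^+=\max(c_i,0)$. By
\eqref{sumc}, $\sum_{\nu(c)>0}\nu(c)\min(1,c_i^+)\ge1$ for each $i$. Summing
over $i$, we get
\begin{equation}\label{count}
s\le\sum_{\nu(c)>0}\nu(c)(1-\beta(c))\le\sum_j(1-\beta_j).
\end{equation}
In particular, $s\le t$.

\begin{claim}
The form $\Omega_{h_0}|_T$ is exact.
\end{claim}

\begin{proof}
Define an odd function $\phi$ on $\R^s$ by $\phi(c)=\frac32(1-\beta(c))$ if
$\nu(c)>0$, and $\phi(c)=0$ if $\nu(c)=0$. Put
$\lambda_j=L^{2+\phi(c_j)}$, and solve \eqref{UY} with $\kappa=1$. We have
$\lambda_j\lambda_k=L^4$ whenever $m_{jk}\ne0$. Also
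$2+\phi(c_j)+2\beta_j\le4$, with strict inequality when $\beta_j=0$. So
Lemma \ref{apriori}(iii) and Proposition \ref{lower} give
$R^2+\E\lesssim L^4$.

By \eqref{count}, $\Lambda\ge L^{2t+3s/2}$, so that $\E=o(\delta^{-4})$. The
class of $\Omega_h|_T$ has norm $O(\E)$. By Claim \ref{dirichlet}, non-zero
integral classes of degree $4$ have norm $\gtrsim\delta^{-4}$. So this class
is zero.
\end{proof}

Thus all $m_{jk}$ vanish, and the results of the previous section apply.

\subsection{The starting point}

\begin{lemma}\label{start}
Fix $\kappa$. There is a sequence of weights $\lambda$ and numbers
$\rho\to\infty$ such that the solutions of \eqref{UY} satisfy
$R^2+\E\le\rho^2$, and such that $V=\rho^n/\Lambda$ tends to zero if $s<t$
and is bounded if $s=t$.
\end{lemma}

\begin{proof}
{\em The case $s=t$.} By \eqref{count}, all $\beta_j$ vanish. So $b_j$ is
bounded, unless $c_j$ is some $\epsilon_i$. In that case $H_j=0$ and
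$b_j(R)\lesssim\log(2+R)$. Put $\lambda_j=e^\ell$ for all $j$. Constants may
now depend on $\kappa$. Lemma \ref{apriori}(iii) gives
$\log(2+R)\lesssim1+\ell$. By part (iv),
\[
\int_0^Ne^{-\ell}\|\zeta\|^2d\ell\lesssim1+\sum_jb_j(R(N))\lesssim1+N .
\]
As $|dR/d\ell|\le\|\zeta\|$, Young's convolution inequality gives
$\int_0^Ne^{-\ell}R^2d\ell\lesssim1+N$. Hence $R^2\lesssim e^\ell$ along a
sequence $\ell\to\infty$.

By \eqref{Pj} and Lemma \ref{apriori}(i),
$|P_j|\lesssim e^\ell+R\,\E_j^{1/2}$. So $\E\lesssim e^\ell$ along this
sequence, by parts (ii) and (i). Take $\rho^2=Ce^\ell$.

{\em The case $s<t$.} By Corollary \ref{nolog}, \eqref{lowerb} holds for all
$j$. By \eqref{count}, we may increase the numbers $\beta_j$, inside
$[0,1]$, so that $\sum\beta_j=t-s$. We first show that
\begin{equation}\label{littleo}
b_j(R)=o(R^{\beta_j})\qquad\text{whenever }\beta_j>0 .
\end{equation}

Let $D_0$ be a compact fundamental domain of $U$ in $Y$. Choose smooth
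convex domains with $D_0\subset D'\Subset D\Subset Y$. For large $\rho$, put
$\lambda_j=\rho^{2-\beta_j}$, so that $\Lambda=\rho^n$. By \cite{D2}, there
is a metric $h=h_0e^S$ over $T\times\bar D$ with $\K_h=0$ with respect to
$\omega'_\lambda$ and $S=0$ on the boundary.

In the next few lines, frames and norms refer to $\omega'_\lambda$ and
$T\times D$. Multiply the equation by $S$ and integrate. Since $|S|^2$
vanishes to second order on the boundary, \eqref{twosided} gives
\[
\int_D\av{G_H}\,dy+\sum\lambda_j\int_DM_j\,dy\le C\|S\| .
\]
By \eqref{G} and the Poincar\'e inequality,
$\|S\|^2\lesssim\int_D\av{G_H}\,dy$. By \eqref{lowerb},
$\int_DM_j^-\,dy\lesssim(1+\|S\|)^{\beta_j}$, where $M_j^-$ is the negative
part. It follows that
\[
\|S\|^2+\int_D\av{G_H}\,dy+\sum\lambda_j\int_D|M_j|\,dy\lesssim\rho^2 .
\]
As $\K_h=0$, we have $e=\sum_{a,b}\Omega_{ab}$. Integrate this against a
cut-off function of $y$, using \eqref{BC}, \eqref{G}, \eqref{hess} and
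$m_{jk}=0$. We obtain $\int_{D'}\av e\,dy\lesssim\rho^2$.

Proposition \ref{nowalls}(c) now shows that
$\int_{D_0}\av{e_j}\,dy=o(\rho^2)$. So the $L^2$-norm of
$F_h(W_j,\bar W_j)$ over $D_0$ is $o(\rho/\lambda_j)=o(\rho^{\beta_j-1})$.
Fix $N\ge1$, and let $k$ be a metric over $X$ with
$\|\log h_0^{-1}k\|\le N\rho$. By the triangle inequality in the space of
Hermitian forms, the $L^2$-norm of $\log h^{-1}k$ over $D_0$ is
$O(N\rho)$. So \eqref{convex}, and \eqref{lowerb} for $h$, give
\[
b_j(N\rho)\le C\rho^{\beta_j}+o(\rho^{\beta_j})\qquad(\rho\to\infty),
\]
with $C$ independent of $N$. Thus
$\limsup b_j(R)/R^{\beta_j}\le CN^{-\beta_j}$ for every $N$, which is
\eqref{littleo}.

Since $s<t$, some $\beta_j$ is positive. Multiply the corresponding weight
$\lambda_j=\rho^{2-\beta_j}$ by a large constant $N$, keeping the others,
and solve \eqref{UY}. By Lemma \ref{apriori}(iii) and \eqref{littleo}, we
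have $R^2+\E\le C_\kappa\rho^2$ for all sufficiently large $\rho$, with
$C_\kappa$ independent of $N$. Now $\Lambda=N\rho^n$. Let $N$ tend to
infinity slowly, and replace $\rho$ by $C_\kappa^{1/2}\rho$.
\end{proof}

\subsection{The continuation}

We finish the proof of Theorem \ref{slow}. By \eqref{sumc}, some $c_j$ is
non-zero. Fix a small $\kappa$, to be specified below, and take a term
$(\lambda,\rho)$ of the sequence of Lemma \ref{start}. Multiply this
$\lambda_j$ by $e^\ell$, $\ell\ge0$, and put
$\rho(\ell)=\rho e^{\ell/3d}$. Then $\rho(\ell)^n/\Lambda$ decreases with
$\ell$. We claim that, if the term is taken far enough in the sequence, the
solutions of \eqref{UY} satisfy
\begin{equation}\label{boot}
R\le\rho(\ell),\qquad\E_C\le\rho(\ell)^2\qquad\text{for all }\ell\ge0 .
\end{equation}

These inequalities hold at $\ell=0$. Wherever they hold,
$\E\lesssim\rho(\ell)^2$. Each $P_k$ is the integral of $\lambda_kA_k(h)$
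against a fixed test function on $Y$. So Proposition \ref{nowalls}(a) or (b)
shows that, for all terms far enough in the sequence,
\eqref{boot} at a given $\ell$ implies
$\sum_k|P_k|\le\kappa^2\rho(\ell)^2$. (Otherwise the offending points would
form a sequence contradicting that proposition.) Lemma \ref{apriori}(ii) and
(iv) then give
\[
\E_C\le C_1\kappa^2\rho(\ell)^2,\qquad
dR/d\ell\le C_2\sqrt\kappa\,\rho(\ell),
\]
where $C_1$ and $C_2$ are independent of $\kappa$. We choose $\kappa$ at the
outset so that $C_1\kappa^2<1$ and $C_2\sqrt\kappa<1/3d$. Then \eqref{boot}
persists, by continuity.

Consequently $\E=O(e^{2\ell/3d})$, whereas $\Lambda$ is a fixed multiple of
$e^\ell$. Theorem \ref{slow} is proved. \qed

\section{The flat connection}

\subsection{A pointwise bound for the curvature}

\begin{proposition}\label{pointwise}
Suppose that $E$ has a metric with $\E\le\rho^2$, where $\rho\ge1$ and
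$\delta\rho$ is sufficiently small. Then it has a metric with
$\sup|F|\lesssim\rho^2$, the norm being taken with respect to
$\omega_\lambda$.
\end{proposition}

\begin{proof}
Run Donaldson's heat flow $h^{-1}\6_\theta h=-\K$, which exists for all time
on a compact Hermitian manifold (see \cite[Section 3]{ZZZ}). It satisfies
the pointwise inequalities
\begin{equation}\label{bochner}
(\6_\theta-\Delta)|\K|^2\le0,\qquad
(\6_\theta-\Delta)e\le C(1+|F|)\,e .
\end{equation}
The second is the Bochner inequality (see \cite[Section 2]{NZ}); its
constant depends only on the local geometry, and hence not on $\lambda$.

We have $\E=\|\K\|^2+\int\sum_{a,b}\Omega_{ab}\,d\mu$ and
$\6_\theta\Omega_h=-\6\bar\6\tr(\K F)$. So $d\E/d\theta\le C\E$, and
$\E\lesssim\rho^2$ for $\theta\le1$. As $\delta\le1$, averages of
non-negative functions over unit balls of the universal cover are bounded by
a constant times their $\mu$-integrals. The parabolic mean value inequality
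therefore gives $\sup|\K|\lesssim\rho$ for $\frac12\le\theta\le1$.

Fix such a time and a point of the universal cover, with coordinate $y_0$ in
a fundamental domain. We claim that the balls $B_r$ around this point
satisfy
\begin{equation}\label{morrey}
\frac{r^4}{\operatorname{vol}B_r}\int_{B_r}e\lesssim\max(r,\delta)^2\rho^2
\end{equation}
for $r$ less than a uniform $r_0$. The proof is a variant of the
monotonicity formula of Price \cite{Pr}.

Use the metric $\omega'$ with constant coefficients which agrees with
$\omega_\lambda$ at the point. Where $|y-y_0|\le r$, the corresponding trace
$\K'$ of $F$ satisfies $|\K'|\lesssim\rho+r|F|$. Hence
$|\K'||F|\lesssim re+\rho^2/r$. Since $X$ is not exceptional, $n\ge3$. The
closed form $\Omega_h\wedge\omega'^{\,n-3}$ is dual, up to a constant, to a
Hermitian form $\Xi$. By \eqref{omegaab}, its value on a unit vector $\xi$
is
\[
\Xi(\xi)=\tfrac12e-\sum_b|F(\xi,\bar e_b)|^2+O(|\K'||F|).
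\]
Up to this error, $\Xi(\xi)\le e/2$, the trace of $\Xi$ is $(n/2-1)e$, and
its trace over $e_1,\dots,e_s$ is at least $(s/2-1)e$.

Integrate the closed form against $\6\bar\6$ of a function of $|y-y_0|$, or
of a function of the distance to the point. In both cases we obtain
\[
(m-Cr)I(r)\le(1+Cr)\,rI'(r)+C\rho^2r^{k-1}.
\]
In the first case $I(r)=\int_{|y-y_0|<r}\av e\,dy$ and $(k,m)=(s,s-2)$. In
the second, $I(r)=\int_{B_r}e$ and $(k,m)=(2n,2n-4)$. So the derivative of
$\exp(Cr)\,r^{-m}I(r)$ is at least $-C\rho^2r^{k-m-2}$. The first case gives
\eqref{morrey} for $r\ge\delta$, by Claim \ref{dirichlet}. The second
extends it to $r<\delta$.

Let $(\theta-\frac12)|F|$ attain its maximum over $X\times[\frac12,1]$ at
time $\theta_0$, at a point where $|F|=Q$. If the maximum is less than a
large fixed constant, we are done. Otherwise put $r=Q^{-1/2}$. Then $r<r_0$,
and $|F|\le2Q$ during the time interval $[\theta_0-r^2,\theta_0]$. By
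\eqref{bochner}, the mean value inequality and \eqref{morrey},
\[
1=r^4Q^2\lesssim\max(r,\delta)^2\rho^2 .
\]
As $\delta\rho$ is small, this forces $Q\lesssim\rho^2$. At time $1$ we have
$|F|\le Q$.
\end{proof}

\subsection{Invariance under the torus}

For an integer $N\ge1$, let $X_N=(\H^s\times\C^t)/(N\calo\rtimes U)$, a
finite cover of $X$. Let $p:X_N\to Y/U$ be the projection. For a bundle
$E_0$ on $Y/U$, forms on $X_N$ with values in $p^*E_0$ or in its
endomorphisms can be averaged over the fibres. We denote this averaging by
$\Pi$.

\begin{proposition}\label{invariant}
Suppose there is a sequence of weights and of metrics on $E$ with
$\delta\to0$ and $\delta\sup|F|\to0$. Then, for some $N$, the pullback of
$E$ to $X_N$ is isomorphic to a bundle $p^*E_0$ with a holomorphic structure
invariant under translations in the fibres.
\end{proposition}

\begin{proof}
{\em Step 1: the holonomy of the fibres.} Choose units $u_*$ as in Claim
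\ref{dirichlet}, for the metrics $\sum dx_i^2+\sum\lambda_j^{-1}|dw_j|^2$.
For $a\in\calo$, let $\operatorname{Hol}_y(a)$ be the holonomy around the
straight loop from $0$ to $u_*a$ in $T_y$. Fix $y$. For fixed $a$ and $b$,
\[
\operatorname{Hol}_y(a+b)=\operatorname{Hol}_y(a)\operatorname{Hol}_y(b)
+O(\delta^2\sup|F|).
\]
So, along a subsequence and in unitary frames, $\operatorname{Hol}_y$
converges to a unitary representation $\pi$ of $\calo$. Moving $y$ a bounded
distance changes $\operatorname{Hol}_y(a)$ by $O(\delta\sup|F|)=o(1)$, after
conjugation by parallel transport along the zero section. Also,
$\operatorname{Hol}_{uy}(ua)$ is conjugate to $\operatorname{Hol}_y(a)$ for
$u\in U$, by a map independent of $a$.

It follows that $U$ permutes the finitely many characters of $\pi$. Some
$u\ne1$ fixes all of them, so $\pi$ is trivial on $(u-1)\calo$, which
contains some $N\calo$. Therefore, on $X_N$, the holonomy around straight
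loops of length $O(\delta)$ in the fibres, based at the zero section, tends
uniformly to the identity.

{\em Step 2: a nearly invariant gauge.} Multiply $\omega_\lambda$ by
$\delta^{-2}$. The fibres now have size comparable to $1$. The curvature and
torsion of $X_N$, and the curvature of $E$, tend to zero. Let
$(E_0,\nabla_0)$ be the restriction of $E$ to the zero section.

Each lift $\tilde x\in\R^s\times\C^t$ of a point $x$ of a fibre gives a
parallel transport from $0$ to $x$ along a segment. Average these maps over
the lifts, with weights given by a fixed bump function of $|\tilde x|$,
normalized to have sum $1$. The maps involved agree up to $o(1)$ by Step 1,
and their covariant derivatives are $o(1)$. So the average is a smooth
isomorphism $p^*E_0\to E$. It takes the holomorphic structure of $E$ to
\[
\bar\6_0+\alpha,\qquad\bar\6_0=(p^*\nabla_0)^{0,1},\qquad\sup|\alpha|\to0 .
\]

{\em Step 3: removing the non-invariant part.} The operators $\bar\6_0$ and
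$\bar\6_0^*$ commute with $\Pi$. Let $\phi$ be a $(0,0)$- or $(0,1)$-form
with values in endomorphisms, with $\Pi\phi=0$. The Poincar\'e inequality on
the fibres and the Weitzenb\"ock formula give the uniform estimate
\begin{equation}\label{gap}
\|\phi\|\lesssim\|\bar\6_0\phi\|+\|\bar\6_0^*\phi\| .
\end{equation}
So $\mathcal G=(\bar\6_0^*\bar\6_0)^{-1}\bar\6_0^*$ is defined on the
$(0,1)$-forms in $\ker\Pi$. It is uniformly bounded from $C^0$ to $C^0$.
Indeed, by \eqref{gap} the $L^2$-estimate for $\mathcal G$ survives the
insertion of a weight $\exp(-\eta\operatorname{dist}(x_0,\cdot))$, for a
small fixed $\eta$ and any point $x_0$. These weights have uniformly bounded
$L^2$-norms, for the Riemannian volume. This bounds $\mathcal G\phi$ in
$L^2$ on each unit ball by $C\sup|\phi|$, and interior elliptic estimates
bound it in $C^0$.

For an endomorphism $\chi$ with $\Pi\chi=0$, put $g=1+\chi$ and
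$\alpha_0=\Pi(\alpha g)$. By the contraction principle, the equation
\[
\chi=\mathcal G\big(\chi\alpha_0-(1-\Pi)(\alpha g)\big)
\]
has a solution with $\sup|\chi|\to0$. It is smooth by elliptic regularity.
The form $\phi=\bar\6_0g+\alpha g-g\alpha_0$ satisfies $\Pi\phi=0$ and
$\bar\6_0^*\phi=0$.

Let $\Theta=(\bar\6_0+\alpha_0)^2$, which is an invariant $(0,2)$-form.
Since $(\bar\6_0+\alpha)^2=0$, we have
\[
\bar\6_0\phi+\alpha\wedge\phi+\phi\wedge\alpha_0=-g\Theta .
\]
Applying $\Pi$ gives $\Theta=-\Pi(\alpha\wedge\phi)$. Hence
$\|\bar\6_0\phi\|\le o(1)\|\phi\|$, and \eqref{gap} shows that $\phi=0$ far
enough in the sequence. Then $g$ is an isomorphism from the invariant
structure $\bar\6_0+\alpha_0$ to $\bar\6_0+\alpha$.
\end{proof}

\subsection{The proof of the main theorem}\label{endproof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{slow} and Proposition \ref{pointwise} give metrics with
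$\sup|F|=o(\delta^{-1})$. So Proposition \ref{invariant} applies.

Let $D_{\bar z_i}$ and $D_{\bar w_j}$ be the components of the invariant
holomorphic structure. On sections of $E_0$, the operators
$-2\sqrt{-1}D_{\bar z_i}$ define a connection over $Y$, and the
$D_{\bar w_j}$ act as endomorphisms $N_j$. Integrability says that this
connection is flat, and that the $N_j$ are parallel and commute. In a
parallel frame, the holomorphic structure is
\begin{equation}\label{normal}
\bar\6+\sum N_j\,d\bar w_j ,
\end{equation}
with constant $N_j$, and $U$ acts by constant matrices. Invariance under
$u\in U$ shows that $N_j$ is conjugate to $\bar\tau_j(u)N_j$. For $u\ne1$
the number $\tau_j(u)$ is not a root of unity, so $N_j$ is nilpotent. The
connection $d+\sum N_jd\bar w_j$ is flat and $U$-invariant, and its
$(0,1)$-part is \eqref{normal}. Its monodromy is antiholomorphic.
Conversely, the flat bundle of any antiholomorphic representation has this
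form on a finite cover.

Next, every holomorphic map between two such bundles is parallel. It is a
holomorphic section of a third bundle of the form \eqref{normal}. Expand the
section in a Fourier series along the torus. The non-trivial characters of
the torus are indexed by non-zero elements $b$ of a fractional ideal, and
$\6/\6\bar w_1$ acts on them by the non-zero scalars
$2\pi\sqrt{-1}\,\bar\tau_1(b)$. As $N_1$ is nilpotent, the corresponding
Fourier coefficients vanish. The section is thus a holomorphic function of
$y$ alone. So it is constant, and it is killed by the $N_j$.

This proves that our functor is fully faithful. It also shows that a
holomorphic bundle on a finite cover of $X$ has at most one flat holomorphic
connection with antiholomorphic monodromy. Pass from $X_N$ to a finite
Galois cover of $X$. The Galois group acts on the pullback of $E$, and
preserves the class of such connections. So our connection is invariant and
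descends to $X$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The group $\Gamma$ is solvable, so (i) follows from the Lie-Kolchin theorem.

Let $\mathcal S\subset E$ be saturated of rank $k$. By Theorem \ref{main},
the map from the line bundle $\det\mathcal S$ to $\bigwedge^kE$ is parallel.
So it vanishes nowhere, and defines a parallel subbundle of $E$. This
subbundle agrees with $\mathcal S$ generically, and hence everywhere. This
proves (ii).

In an irreducible representation of $\Gamma$, the group $\calo$ acts by
characters with finite $U$-orbit. These have finite order, so the
representation is antiholomorphic. Irreducible representations of
arbitrarily large dimension are obtained by induction from finite order
characters of $\calo$ with large orbits. Now (iii) follows from (ii).
\end{proof}

\section{Exceptional OT-manifolds}\label{sec-exc}

\begin{proof}[Proof of Theorem \ref{counter}]
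We use an example of Ornea, Verbitsky and Vuletescu
\cite[Section 3]{OVV}. Let $K=\Q(\sqrt[6]2)$ and $K'=\Q(\sqrt[3]2)$, and
choose $\tau_1,\tau_2$ to agree on $K'$. Let $U$ be generated by a generator
$u_1$ of the positive units of $K'$ and by $u_2=(\sqrt[6]2-1)^2$. It is
shown there that $(z,w)\mapsto(z,z,w,w)$ embeds the Inoue surface $Z$
of $K'$ in the fourfold $X$.

The determinant of the normal bundle of $Z$ is flat, and is given by a
character of the group generated by $u_1$. Extend this character to $U$,
with an arbitrary value on $u_2$, and let $L$ be the corresponding line
bundle on $X$. By Kasuya's theorem \cite{Ka}, only finitely many characters
of $U$ give line bundles with non-zero cohomology. So we may assume that
$H^2(X,L^{-1})=0$. The Serre construction \cite[Chapter I, \S5]{OSS} then
yields an exact sequence
\[
0\longrightarrow\calo_X\longrightarrow E\longrightarrow
\mathcal I_Z\otimes L\longrightarrow0
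\]
with $E$ locally free. The resulting section of $E$ vanishes exactly on $Z$.

Suppose that $E$ has a flat holomorphic connection. By the Lie-Kolchin
theorem, on a finite cover it has a filtration by subbundles with quotients
of rank one. Take the smallest term containing our section. The section
projects to a non-zero section of the corresponding line bundle. There are
no divisors on $X$ \cite{BO}, and hence none on its finite covers. So this
projection vanishes nowhere, a contradiction.
\end{proof}

\begin{remark}
The same proof, with $Z$ a point, gives the familiar non-flat bundles on
Inoue surfaces. The fourfold above is exceptional, and the lift
$\{z_1=z_2,\ w_1=w_2\}$ of $Z$ lies over the hyperplane $y_1=y_2$. This
is the kind of wall excluded in Proposition \ref{nowalls}(b). On the other
hand, Subsection \ref{wide} does not use non-exceptionality, and Section 6
uses it only through $n\ge3$. So Theorem \ref{main} also holds for those
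exceptional manifolds which have a wide vector $c$ with $\nu(c)>0$.
\end{remark}

\begin{question}
Is it true that an OT-manifold carries a non-flat holomorphic bundle only if
it is an Inoue surface, or a fourfold containing one?
\end{question}

\end{document}
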